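\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\re}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Exponentially many metrics of constant scalar curvature]{Isoparametric hypersurfaces, chains of peaks and exponentially many metrics of constant scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count positive solutions of $-\Delta u+\lambda u=\lambda u^q$ on the round sphere $S^n$. For every $q>1$, with no growth restriction, we obtain solutions which are constant along a given isoparametric hypersurface, and in the subcritical range we double the count of Henry and Petean. We then show that for subcritical $q$ and large $\lambda$ there are at least $\exp(c\lambda^{n/2}(\log\lambda)^{-n})$ non-congruent solutions, while the count given by isoparametric hypersurfaces has order $\sqrt\lambda$. For solutions at a fixed distance from each other the exponent $n/2$ is optimal. It follows that the conformal class of $g_0^n+Tg_0^k$ on $S^n\times S^k$ contains exponentially many non-isometric unit volume metrics of constant scalar curvature as $T\to0$.
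\end{abstract}

\maketitle

\section{Introduction}

Let $(M^m,g)$ be a closed Riemannian manifold, $m\ge3$, with scalar curvature $s_g$, and put $a_m=4(m-1)/(m-2)$. The conformal metric $u^{4/(m-2)}g$ has constant scalar curvature $\sigma$ precisely when the positive function $u$ solves the Yamabe equation
$$-a_m\Delta_gu+s_gu=\sigma u^{\frac{m+2}{m-2}}.$$
By the work of H. Yamabe, N. Trudinger, T. Aubin and R. Schoen there is always a solution (see \cite{LP}). When $\sigma\le0$ it is unique up to scaling. When $\sigma>0$ there can be many, and Riemannian products are the basic examples on which to ask how many. On $S^n\times S^1$ the equation reduces to an ordinary differential equation and the answer is known \cite{Schoen}.

We are concerned with the products $(S^n\times S^k,g_0^n+Tg_0^k)$, where $n,k\ge2$ and $g_0^n$ is the round metric of curvature $1$. For functions on the first factor the Yamabe equation is
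\begin{equation}\label{eq}
-\Delta u+\lambda u=\lambda u^q,\qquad u>0\quad\text{on } S^n,
\end{equation}
with $q=\frac{n+k+2}{n+k-2}$ and $\lambda=a_{n+k}^{-1}\big(n(n-1)+k(k-1)/T\big)$. We study \eqref{eq} for general $q>1$ and $\lambda>0$. The exponent is called subcritical if $(n-2)q<n+2$. In that case M.-F. Bidaut-V\'eron and L. V\'eron \cite{BV} proved that $u=1$ is the only solution for $\lambda\le n/(q-1)$. Radial solutions for larger $\lambda$ were found by Q. Jin, Y. Y. Li and H. Xu \cite{JLX} and by J. Petean \cite{Petean}.

Let $S\subset S^n$ be an isoparametric hypersurface of degree $l$. Its focal submanifolds $M_1,M_2$ have codimensions $m_1+1$, $m_2+1$, where $m_1,m_2$ are the multiplicities of the principal curvatures. We call a function \emph{invariant} if it is constant along $S$ and along every hypersurface parallel to $S$. Put
$$\lambda_i=\frac{il(n+il-1)}{q-1},\qquad q_j=\frac{m_j+3}{m_j-1}\quad(q_j=\infty\text{ if }m_j=1).$$
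G. Henry and J. Petean \cite[Theorem 1.1]{HP} proved that for subcritical $q$ and $\lambda>\lambda_i$ there are at least $i$ non-constant invariant solutions. A. Betancourt de la Parra, J. Julio-Batalla and J. Petean \cite{BJP} obtained the same number, also on more general manifolds, for $q<\min(q_1,q_2)$. This range contains all subcritical exponents. Our first result improves both the count and the range.

\begin{Theorem}\label{A}
Let $S\subset S^n$ be an isoparametric hypersurface, $q>1$ and $\lambda>\lambda_i$. The number of non-constant invariant solutions of \eqref{eq} is at least
\begin{itemize}
\item[a)] $2i$, if $q<\min(q_1,q_2)$;
\item[b)] $i$, if $q<\max(q_1,q_2)$;
\item[c)] $[i/2]$, for every $q>1$.
\end{itemize}
More precisely, let $1\le r\le i$ and let $\epsilon_1,\epsilon_2\in\{\pm1\}$ satisfy $\epsilon_1\epsilon_2=(-1)^r$. Assume that $q<q_j$ whenever $\epsilon_j=1$. Then there is an invariant solution $u$ such that $u-1$ vanishes on exactly $r$ hypersurfaces of the family and has sign $\epsilon_j$ on $M_j$.
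\end{Theorem}

The proof uses global bifurcation, as in \cite{JLX,HP,BJP}. The idea that no growth restriction is needed on branches with $u<1$ at a singular point is taken from the work of D. Bonheure, C. Grumiau and C. Troestler \cite{BGT} on the Neumann problem in a ball. For radial solutions beyond the subcritical range see H. Brezis and L. Peletier \cite{BP} and C. Bandle and J. Wei \cite{BW2}.

All these counts, including Theorem \ref{A} and the sum over the known isoparametric families in \cite[Corollary 1.3]{HP}, have order $\sqrt\lambda$. Solutions with several peaks have also been constructed, on the sphere in \cite{BW1} and, for each fixed number of peaks, on Riemannian products (see \cite{RV} and its references). For the Neumann problem in a domain, F.-H. Lin, W.-M. Ni and J. Wei \cite{LNW} and W. Ao, J. Wei and J. Zeng \cite{AWZ} let the number of peaks grow, and obtained one solution for each number of peaks up to order $\lambda^{n/2}$. We know of no lower bound for \eqref{eq} which grows faster than a power of $\lambda$.

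Our main result is that, once invariance is dropped, the growth is exponential. Let $\mathcal N(\lambda)$ be the largest cardinality of a set of solutions of \eqref{eq} in which any two distinct members satisfy
$$\|u-v\circ A\|_\infty\ge1/4\qquad\text{for all }A\in O(n+1).$$
In particular \eqref{eq} has at least $\mathcal N(\lambda)$ pairwise non-congruent solutions.

\begin{Theorem}\label{B}
Let $n\ge2$ and let $q>1$ be subcritical. There are constants $c,C>0$ such that for all sufficiently large $\lambda$
$$\exp\Big(\frac{c\,\lambda^{n/2}}{(\log\lambda)^n}\Big)\le\mathcal N(\lambda)\le\exp\big(C\lambda^{n/2}\big).$$
\end{Theorem}

Thus $\log\log\mathcal N(\lambda)/\log\lambda\to n/2$. The upper bound is elementary and says nothing about solutions which are very close to each other. We do not know whether the logarithm in the lower bound can be removed. In geometric terms we obtain:

\begin{Corollary}\label{C}
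Let $n,k\ge2$. There is $c>0$ such that for all sufficiently small $T>0$ the conformal class of $(S^n\times S^k,g_0^n+Tg_0^k)$ contains at least $\exp\big(c\,T^{-n/2}|\log T|^{-n}\big)$ pairwise non-isometric unit volume metrics of constant scalar curvature.
\end{Corollary}

For instance, on $S^3\times S^3$ the bound of order $T^{-1/2}$ in \cite[Corollary 1.2]{HP} becomes $\exp(cT^{-3/2}|\log T|^{-3})$.

The solutions in Theorem \ref{B} are sums of peaks placed along geodesic arcs. The finite dimensional reduction that we use is standard, see \cite{LNW,AWZ}. Chains and networks of peaks were used by M. Musso, F. Pacard and J. Wei \cite{MPW} and by W. Ao, M. Musso, F. Pacard and J. Wei \cite{AMPW} to build entire solutions in Euclidean space. There the forces exerted by the chains have to balance at each junction, which restricts the network. The new point here is to arrange the chains in $n+1$ levels, with slightly larger spacing at each level. The force along a chain is then negligible for the chains to which it is attached, and no balancing condition appears at those junctions. The first $n$ levels form a scaffold filling a region of the sphere. The last level consists of about $\lambda^{n/2}(\log\lambda)^{-n}$ short chains, each of which can be kept or removed independently, up to a fixed finite symmetry group.

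\section{Invariant functions and an a priori bound}

We recall what we need from H. F. M\"unzner \cite{Munzner} and \cite[Sections 2 and 3]{HP}. The distance $t$ to $M_1$ takes values in $[0,t_*]$, where $t_*=\pi/l$, and $M_2=\{t=t_*\}$. The function $f=\cos(lt)$ is the restriction of a Cartan--M\"unzner polynomial. Invariant functions have the form $u=\varphi(t)$. If $u$ is $C^2$ then $\varphi'(0)=\varphi'(t_*)=0$ and
$$\Delta u=\varphi''+h\varphi',\qquad h(t)=\frac l2\Big(m_1\cot\frac{lt}2-m_2\tan\frac{lt}2\Big).$$
Note that $h$ decreases from $+\infty$ to $-\infty$.

By \cite[Lemma 3.4]{HP} the eigenvalues of $-\Delta$ on invariant functions are $(q-1)\lambda_i$, $i\ge0$, and they are simple. The $i$-th eigenfunction is a polynomial of degree $i$ in $f$, with exactly $i$ zeros as a function of $t$. Since polynomials in $f$ are dense in the space $X$ of continuous invariant functions, $(1-\Delta)^{-1}$ is a compact operator on $X$.

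If $v$ is invariant and $\Delta v+av=0$ with $a\in X$, then $|v'(t)|\le Ct\max_{[0,t]}|v|$ for small $t$, and similarly near $t_*$. Hence, unless $v\equiv0$, it does not vanish at $0$ or $t_*$, and its zeros are simple.

We will use the Liouville theorem of B. Gidas and J. Spruck \cite{GS}: if $q>1$ and $(d-2)q<d+2$, the equation $-\Delta v=v^q$ has no positive solution on $\re^d$.

\begin{Lemma}\label{apriori}
Given $\Lambda>0$ there is $C$ with the following property. Let $u$ be an invariant solution of \eqref{eq} with $0<\lambda\le\Lambda$. Assume that for each $j=1,2$ either $u<1$ on $M_j$ or $q<q_j$. Then $u\le C$.
\end{Lemma}

\begin{proof}
Write $u=\varphi(t)$ and $\Phi(x)=x^{q+1}/(q+1)-x^2/2$. The function $\varphi'^2/(2\lambda)+\Phi(\varphi)$ has derivative $-h\varphi'^2/\lambda$, so it first decreases and then increases. Therefore
$$\Phi(\max\varphi)\le\max\{\Phi(\varphi(0)),\Phi(\varphi(t_*))\}.$$
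Now $\Phi\le0$ on $[0,1]$ and $\Phi$ increases to $\infty$ on $[1,\infty)$. So if the lemma fails there is a sequence of solutions whose maxima $a\to\infty$ are attained on a focal submanifold, say $M_1$, and then $q<q_1$.

If $\lambda a^{q-1}\to\infty$ along a subsequence, the functions $a^{-1}\varphi(t/\sqrt{\lambda a^{q-1}})$ subconverge to a positive radial solution of $-\Delta v=v^q$ on $\re^{m_1+1}$. This is impossible since $q<q_1$.

Otherwise $\lambda a^{q-1}$ is bounded and $\lambda\to0$. Then $u/a$ subconverges uniformly to a superharmonic function on $S^n$ with maximum $1$, that is, to the constant $1$. So eventually $u>1$, contradicting $\int(u^q-u)=0$.
\end{proof}

\section{Interaction of peaks on a large sphere}

In this section and the next, $q$ is subcritical and $s=\min(q,2)>1$. Let $\Sigma\subset\re^{n+1}$ be the sphere of radius $R=\sqrt\lambda$, with geodesic distance $d$. On $\Sigma$ equation \eqref{eq} becomes
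\begin{equation}\label{scaled}
-\Delta u+u=u^q .
\end{equation}
We fix a sequence of pairs $(R,L)$ such that
\begin{equation}\label{seq}
R\to\infty,\qquad L/\log R\to\infty,\qquad L\le(\log R)^2 .
\end{equation}
We omit the index of the sequence, and all statements refer to its sufficiently late terms. Constants and $o(\cdot)$ terms are uniform in the points and configurations considered. We write $a\preceq b$ if $|a|\le e^{o(L)}b$. Every fixed power of $R$ is $\preceq1$. The norm $\|\cdot\|$ is the supremum norm.

Let $w=w(r)$ be the positive radial solution of \eqref{scaled} on $\re^n$ which tends to $0$ at infinity. It satisfies $w(0)>1$ and $w'<0$ for $r>0$, and $w,w'$ decay exponentially. Every bounded solution of $-\Delta\phi+\phi=qw^{q-1}\phi$ is a linear combination of the $\partial_jw$. See \cite{Kwong} and \cite[Lemma 4.2]{NT}.

A non-empty set $P\subset\Sigma$ is \emph{separated} if its points have mutual distances at least $L$. It then has $\preceq1$ elements. Put $w_P=w(\dist(\cdot,P))$. Fix a non-zero smooth function $\chi\ge0$ supported in $(0,1)$. For $c=(c_p)_{p\in P}$ with $c_p\in T_p\Sigma$, let $|c|=\max|c_p|$ and
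$$Z(c)(x)=\sum_{p\in P}\chi(d(x,p))\,\langle c_p,\exp_p^{-1}x\rangle .$$

\begin{Lemma}\label{reduction}
Let $P$ be separated, let $W\ge0$ be $C^2$, and put $E=\Delta W-W+W^q$. Assume $\|W-w_P\|+\|E\|=o(1)$. There is a constant $\varepsilon_0>0$ and a unique pair $(\phi,c)$ such that $\|\phi\|\le\varepsilon_0$, $\int\phi Z(c')=0$ for all $c'$, and $u=W+\phi$ satisfies
$$-\Delta u+u-u_+^q=Z(c).$$
Moreover $\|\phi\|+|c|\le C\|E\|$. The pair depends continuously on $(P,W)$ and is equivariant under isometries.
\end{Lemma}

\begin{proof}
Let $\mathcal L=-\Delta+1-qW^{q-1}$. We claim that if $\mathcal L\phi=\psi+Z(c)$ and $\phi$ satisfies the orthogonality conditions, then $\|\phi\|+|c|\le C\|\psi\|$.

Otherwise there is a subsequence with $\|\phi\|+|c|=1$ and $\|\psi\|\to0$. Choose any point $p\in P$ for each term, and pass to the limit in normal coordinates $y$ at $p$. We get a bounded function $\phi_\infty$ and a vector $c_\infty$ with
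$$(-\Delta+1-qw^{q-1})\phi_\infty=\chi(|y|)\langle c_\infty,y\rangle .$$
Multiplying by $\langle c_\infty,\nabla w\rangle$ and using $w'<0$ gives $c_\infty=0$. So $\phi_\infty=\langle b,\nabla w\rangle$ for some $b$, and orthogonality gives $b=0$. Since $p$ was arbitrary, $|c|\to0$, and $\phi\to0$ uniformly within any fixed distance from $P$. Far from $P$ the function $W$ is small, so $\|W^{q-1}\phi\|\to0$. As $(1-\Delta)^{-1}$ has norm $1$ on $C^0(\Sigma)$, we get $\|\phi\|\to0$. This contradiction proves the claim.

By the Fredholm alternative the linear problem is then uniquely solvable for each $\psi\in C^0(\Sigma)$. The nonlinear problem is
\begin{equation}\label{phi}
\mathcal L\phi=E+Q(\phi)+Z(c),\qquad Q(\phi)=(W+\phi)_+^q-W^q-qW^{q-1}\phi .
\end{equation}
Here $Q(0)=0$, and $Q$ has Lipschitz constant at most $C\varepsilon_0^{s-1}$ on the ball $\|\phi\|\le\varepsilon_0$. The contraction principle with parameters gives existence, uniqueness, the estimate and continuity. Equivariance follows from uniqueness.
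\end{proof}

If $c=0$ then $u=(1-\Delta)^{-1}u_+^q$ is a smooth positive solution of \eqref{scaled}.

We first apply the lemma with $P=\{p\}$ and $W=w(r)\zeta(r/R)$. Here $r=d(\cdot,p)$, and $\zeta$ is a cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The hypotheses hold because $w$ and $w'$ decay exponentially. By equivariance $\phi$ is radial and $c=0$. This gives an exact radial solution $U_p=U(d(\cdot,p))$ of \eqref{scaled} with $\|U-w\|=o(1)$. Define
$$I(d(p,p'))=\int_\Sigma U_p^q\,U_{p'},\qquad F=-I'.$$

\begin{Lemma}\label{tail}
We have $|\nabla^jU_p|\le CU_p$ for $j\le3$. For all $r\in[0,\pi R]$,
$$U(r)\preceq e^{-\min(r,2L)},\qquad F(r)\preceq e^{-\min(r,2L)} .$$
For $r\in[L,3L/2]$,
$$F(r)=e^{-r+o(L)},\qquad F'(r)=-(1+o(1))F(r),\qquad|F''(r)|\le CF(r).$$
\end{Lemma}

\begin{proof}
The first assertion follows from the Harnack inequality and interior estimates for $\Delta U_p=(1-U_p^{q-1})U_p$.

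Fix $r_0$ with $w(r_0)<1/2$. On $[r_0,\pi R)$ we have $U<1$, so $\sin^{n-1}(r/R)\,U'$ is increasing. It vanishes at $\pi R$, so $U'<0$ on this interval. Suppose $r\to\infty$ with $r\le2L$. The functions $U(r+\cdot)/U(r)$ subconverge in $C^2_{loc}$ to a positive non-increasing solution of $y''=y$ on $\re$ with $y(0)=1$, which must be $e^{-t}$. Hence
\begin{equation}\label{logder}
U'(r)/U(r)\to-1,\qquad U''(r)/U(r)\to1 .
\end{equation}
It follows that $U(r)=e^{-r+o(L)}$ on $[0,2L]$, and monotonicity gives the bound for larger $r$. By the triangle inequality,
\begin{equation}\label{product}
U_pU_{p'}\preceq e^{-\min(d(p,p'),2L)} .
\end{equation}
So $I(r)\preceq e^{-\min(r,2L)}$. We compute derivatives of $I$ by rotating $p'$ away from $p$ at unit speed. The first assertion then gives $|I^{(j)}|\le CI$ for $j\le3$.

Now let $r=d(p,p')\in[L,3L/2]$. Integrating only over the unit ball at $p$ gives the lower bound in $I(r)=e^{-r+o(L)}$. Fix a small $\eta>0$. By \eqref{product}, the complement of the ball $B(p,\eta L)$ contributes $\preceq e^{-(q-1)\eta L}I(r)$ to $I$, $I'$ and $I''$. For $x$ in this ball, the first and second derivatives of $d(x,p')$ with respect to $r$ are $1+O(\eta)$ and $O(1/L)$. So \eqref{logder} gives $I'/I=-1+O(\eta)+o(1)$ and $I''/I=1+O(\eta)+o(1)$. Since $\eta$ is arbitrary, the lemma follows.
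\end{proof}

Let $\nu(p,p')\in T_p\Sigma$ be the unit vector pointing from $p$ to $p'$. For antipodal points $F=0$ and its choice is irrelevant.

\begin{Lemma}\label{forces}
Let $P$ be separated. Lemma \ref{reduction} applies to $W=\sum_{p\in P}U_p$. There is a number $\kappa>0$, independent of $P$, such that for every $p\in P$
$$\kappa c_p+\sum_{p'\ne p}F(d(p,p'))\,\nu(p,p')\preceq e^{-(1+s)L/2}.$$
\end{Lemma}

\begin{proof}
Put $\varepsilon=e^{-L/2}$ and $V_p=W-U_p$. Let $\Omega_p$ be the set of points for which $p$ is a nearest point of $P$. By Lemma \ref{tail} and \eqref{product},
$$U_pV_p\preceq\varepsilon^2\ \text{ on }\Sigma,\qquad V_p\preceq\varepsilon\ \text{ on }\Omega_p,\qquad U_p\preceq\varepsilon\ \text{ off }\Omega_p .$$
In particular $\|W-w_P\|=o(1)$, and on $\Omega_p$ we have
$$U_p^{s-1}V_p=(U_pV_p)^{s-1}V_p^{2-s}\preceq\varepsilon^s .$$
Since $E=W^q-\sum U_p^q$, on $\Omega_p$ we have $0\le E\le C(U_p^{s-1}V_p+V_p^s)$. Thus $\|E\|\preceq\varepsilon^s$, the lemma applies, and $\|\phi\|+|c|\preceq\varepsilon^s$.

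Fix $p\in P$ and a unit vector $v\in T_p\Sigma$. Let $Y$ be the derivative of $U_p$ with respect to $p$ in the direction $v$. Then $|Y|\le CU_p$ and $\mathcal LY=-q(W^{q-1}-U_p^{q-1})Y$. From \eqref{phi},
\begin{equation}\label{test}
\int YZ(c)=\int\phi\,\mathcal LY-\int YQ(\phi)-\int YE .
\end{equation}
We evaluate each term up to an error $\preceq\varepsilon^{1+s}$. Pointwise bounds suffice, since the volume of $\Sigma$ is $\preceq1$. We use the following inequality, valid for bounded $a>0$ and bounded real $b$:
\begin{equation}\label{taylor}
|(a+b)_+^q-a^q-qa^{q-1}b|\le Ca^{s-2}b^2 .
\end{equation}

On the left of \eqref{test}, the points $p'\neq p$ contribute $\preceq\varepsilon^{2+s}$. The point $p$ contributes $\kappa\langle c_p,v\rangle$, where $\kappa=-\frac1n\int_\Sigma r\chi(r)U'(r)$ tends to a positive limit.

On $\Omega_p$ we have $|\mathcal LY|\le CU_p^{s-1}V_p\preceq\varepsilon$, and off $\Omega_p$ we have $|\mathcal LY|\le CU_p\preceq\varepsilon$. So $\phi\,\mathcal LY\preceq\varepsilon^{1+s}$. By \eqref{taylor}, $|YQ(\phi)|\le CW^{s-1}\phi^2\preceq\varepsilon^{2s}\le\varepsilon^{1+s}$.

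Finally, $|Y(E-qU_p^{q-1}V_p)|$ is at most $C(U_p^{s-1}V_p^2+U_pV_p^q)$ on $\Omega_p$, by \eqref{taylor}. Off $\Omega_p$ it is at most $C(U_pE+U_p^qV_p)$. Both bounds are $\preceq\varepsilon^{1+s}$. So we may replace $\int YE$ by
$$\sum_{p'\ne p}\int qU_p^{q-1}Y\,U_{p'}=\sum_{p'\ne p}\partial_v\,I(d(p,p'))=\sum_{p'\ne p}F(d(p,p'))\langle\nu(p,p'),v\rangle .\qedhere$$
\end{proof}

\section{Frames of geodesic arcs}

Let $\sigma_0,\dots,\sigma_n$ be the reflections in the coordinate hyperplanes of $\re^{n+1}$, and let $G$ be the group they generate. The \emph{vertices} are the points of the $G$-orbit of $x^*=R(1,\dots,1)/\sqrt{n+1}$. The \emph{edges} are the minimizing geodesics from a vertex $x$ to $\sigma_ix$. They all have the same length, which is less than $\pi R/2$. At each vertex their unit directions form a regular simplex, with mutual inner products $-1/n$. Put
$$\delta=\frac{s-1}{10(n+2)},\qquad L_j=(1+2j\delta)L\quad(1\le j\le n+1).$$

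An \emph{arc of level $j$} is a geodesic segment of length $\ell\in[3L/\delta,\pi R/2]$, labelled by $j$. We divide it into $m=[\ell/L_j]$ equal parts and call the $m+1$ division points its \emph{beads}. Their spacing $\ell/m$ lies in $[L_j,L_j+\delta L]$.

\begin{Definition}
A \emph{frame} is a finite $G$-invariant family of arcs of levels $1,\dots,n+1$ such that:
\begin{itemize}
\item[a)] the arcs of level $1$ are the edges;
\item[b)] each end of an arc of level $j\ge2$ is an interior bead of an arc of level $j-1$, and the two arcs meet at an angle between $80^\circ$ and $100^\circ$;
\item[c)] two distinct arcs are at distance at least $2L$, unless they are edges with a common vertex or one ends on the other as in b).
\end{itemize}
\end{Definition}

Each bead of a frame is either a vertex or an interior bead of exactly one arc, and not both. Two beads are \emph{neighbours} if they are consecutive on some arc.

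Distinct beads which are not neighbours are at distance at least $5L/4$. This is clear if they lie on one arc, or on two arcs at distance at least $2L$. Otherwise they lie at distances $Ra,Rb\in[L,\pi R/2]$ from a junction, in directions forming an angle of at least $80^\circ$. With $\theta=\cos80^\circ$, their distance $d$ satisfies
$$\cos(d/R)\le\cos a\cos b+\theta\sin a\sin b\le\theta+(1-\theta)\cos^2(L/R).$$
So $d^2\ge2(1-\theta)R^2\sin^2(L/R)$, and $2(1-\theta)>(5/4)^2$.

\begin{Proposition}\label{solve}
For every frame, with set of beads $B$, there is a positive solution $u$ of \eqref{scaled} with $\|u-w_B\|=o(1)$, uniformly in the frame.
\end{Proposition}

\begin{proof}
We move the beads slightly so that the vector $c$ in Lemma \ref{forces} vanishes.

\smallskip\noindent\emph{Step 1: the configurations.} Let $\rho=e^{-\delta L/2}$. Let $\mathcal K$ be the compact convex set of $G$-equivariant families $\xi=(\xi_b)_{b\in B}$, $\xi_b\in T_b\Sigma$, such that $|\xi_b|\le\sqrt\rho$ at vertices and $|\xi_b|\le\rho$ at the other beads.

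Given $\xi\in\mathcal K$ we define points $p_b$ by induction on the level. For a vertex put $z_b=b$ and $p_b=\exp_b\xi_b$. Let $\gamma$ be an arc with beads $b_0,\dots,b_m$, for which $p_{b_0}$ and $p_{b_m}$ are already defined. Divide the minimizing geodesic between these two points into $m$ equal parts, of length $d_\gamma$. For $0<i<m$ let $z_{b_i}$ be the $i$-th division point, and put $p_{b_i}=\exp_{z_{b_i}}\xi_{b_i}$. Here and below the tangent spaces at $b$, $z_b$ and $p_b$ are identified by parallel transport along the short geodesics from $b$ to $z_b$ and from $z_b$ to $p_b$.

The points of a geodesic of length at most $2R$ depend on its ends with a uniform Lipschitz constant, and there are only $n+1$ levels. Hence $d(p_b,b)\le C\sqrt\rho$. So $P=\{p_b\}$ is separated and $G$-invariant, and it depends continuously on $\xi$. Write $c_b$ for the vector $c_{p_b}$ of Lemma \ref{forces}.

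\smallskip\noindent\emph{Step 2: negligible forces.} If $b$ is interior to an arc $\gamma$ of level $j$, put $F_b=F(d_\gamma)$, and call its two neighbours on $\gamma$ \emph{principal}. If $b$ is a vertex, put $j=1$, let $F_b$ be the value of $F$ at the unperturbed spacing of the edges, and call all its $n+1$ neighbours principal. In both cases $F_b\ge e^{-L_j-\delta L-o(L)}$.

Any other neighbour of $b$ is joined to it by an arc of level $j+1$, so after the perturbation its distance is at least $L_j+2\delta L-o(1)$. Beads which are not neighbours remain at distance at least $6L/5$. By the choice of $\delta$, both $6L/5$ and $(1+s)L/2$ are at least $L_{n+1}+2\delta L$. Let $\Psi_b$ be the sum of $F(d(p_b,p_{b'}))\,\nu(p_b,p_{b'})$ over the principal neighbours $b'$ of $b$. Lemmas \ref{tail} and \ref{forces} give
\begin{equation}\label{principal}
(\kappa c_b+\Psi_b)/F_b\preceq e^{-\delta L}=\rho^2 .
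\end{equation}

\smallskip\noindent\emph{Step 3: linearization along an arc.} Fix $\gamma$ and write $d=d_\gamma$. Put $\xi_i=\xi_{b_i}$ for $0<i<m$, and $\xi_0=\xi_m=0$, since the geodesic from $p_{b_0}$ to $p_{b_m}$ already passes through the displaced ends. Split $\xi_i=\xi_i^\parallel+\xi_i^\perp$ in a parallel frame along this geodesic.

To first order, the distance from $p_{b_i}$ to $p_{b_{i+1}}$ changes by $\xi^\parallel_{i+1}-\xi^\parallel_i$. By the formula for Jacobi fields on $\Sigma$, the vector $\nu(p_{b_i},p_{b_{i\pm1}})$ changes by
$$\frac{\xi^\perp_{i\pm1}-\cos(d/R)\,\xi^\perp_i}{R\sin(d/R)} .$$
Together with Lemma \ref{tail}, this gives $\Psi_{b_i}/F_{b_i}=(\mathcal A_\gamma\xi)_i+O(\rho^2)$, where
\begin{align*}
(\mathcal A_\gamma\xi)_i^\parallel&=\frac{F'(d)}{F(d)}\big(\xi^\parallel_{i+1}-2\xi^\parallel_i+\xi^\parallel_{i-1}\big),\\
(\mathcal A_\gamma\xi)_i^\perp&=\frac{\xi^\perp_{i+1}-2\cos(d/R)\,\xi^\perp_i+\xi^\perp_{i-1}}{R\sin(d/R)} .
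\end{align*}
The operator $\mathcal A_\gamma$ is symmetric. Its eigenvalues are
$$\frac{2F'(d)}{F(d)}\Big(\cos\frac{\pi a}m-1\Big),\qquad\frac{2\big(\cos(\pi a/m)-\cos(d/R)\big)}{R\sin(d/R)},\qquad1\le a\le m-1 .$$
Since $md\le2R$, we have $d/R\le2/m<\pi/m$. So all the eigenvalues have modulus at least $(CLm^2)^{-1}$. As $m\le R$, it follows that $\|\mathcal A_\gamma^{-1}\|\preceq1$, also for the maximum norm.

\smallskip\noindent\emph{Step 4: linearization at a vertex.} By symmetry it suffices to consider $b=x^*$. For $x$ near $x^*$ put $\ell_i(x)=d(x,\sigma_ix)$ and $\nu_i(x)=\nu(x,\sigma_ix)$. Let $m$ be the number of parts of an edge, and put
$$\Psi(x)=\sum_{i=0}^nF(\ell_i(x)/m)\,\nu_i(x).$$
The ends of the displaced edges at $b$ are $p_b$ and $\sigma_ip_b$. Their interior beads are within $\rho$ of the division points. So $\Psi_b=\Psi(p_b)+O(\rho F_b)$.

We have $\nabla\ell_i=-2\nu_i$ and $|\nabla\nu_i|\le C/R$. At $x^*$ we also have $\sum\nu_i=0$ and $\sum\nu_i\otimes\nu_i=\frac{n+1}n\mathrm{Id}$. Therefore $\Psi(x^*)=0$, and
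$$\mathcal A_b:=\frac{D\Psi(x^*)}{F_b}=\frac{2(n+1)}{nm}(1+o(1))\,\mathrm{Id}+O(1/R).$$
Since $m\le CR/L=o(R)$, the first term dominates and $\|\mathcal A_b^{-1}\|\preceq1$. Using $|\xi_b|^2\le\rho$ we get $\Psi_b/F_b=\mathcal A_b\xi_b+O(\rho)$.

\smallskip\noindent\emph{Step 5: the fixed point.} Let $\mathcal A=\mathcal A(\xi)$ be the block diagonal operator with one block for each arc and one for each vertex. By \eqref{principal} and Steps 3 and 4,
$$\kappa c_b/F_b=-(\mathcal A\xi)_b+e_b,$$
where $e_b\preceq\rho$ at vertices and $e_b\preceq\rho^2$ at the other beads. Define
$$\mathcal T(\xi)=\xi+\mathcal A^{-1}\big(\kappa c_b/F_b\big)_{b\in B}=\mathcal A^{-1}e .$$
This map is continuous, and $\mathcal T(\xi)$ is $G$-equivariant because all the constructions are. We have $\mathcal T(\xi)_b\preceq\rho$ at vertices and $\mathcal T(\xi)_b\preceq\rho^2$ at the other beads. As $\rho=e^{-\delta L/2}$, it follows that $\mathcal T(\mathcal K)\subset\mathcal K$.

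By Brouwer's theorem $\mathcal T$ has a fixed point, and there $c=0$. Then $u=W+\phi$ is a positive solution of \eqref{scaled}, and $\|u-w_B\|\le\|u-w_P\|+C\sqrt\rho=o(1)$.
\end{proof}

It remains to produce many frames.

\begin{Proposition}\label{many}
There is $c_0=c_0(n,q)>0$, independent of the sequence \eqref{seq}, and a frame whose arcs of level $n+1$ form at least $c_0(R/L)^n$ distinct $G$-orbits.
\end{Proposition}

\begin{proof}
On the hemisphere $x_0>0$ use the coordinates $y_i=x_i/x_0$, $1\le i\le n$. Geodesics become straight segments, $\sigma_i$ changes the sign of $y_i$, and the metric is
\begin{equation}\label{gnomonic}
R^2\,\frac{(1+|y|^2)\,|dy|^2-\langle y,dy\rangle^2}{(1+|y|^2)^2}.
\end{equation}
On the cube $\mathcal Q=[-1,1]^n$ the distance is comparable to $R|y-y'|$. The edges are those of $\mathcal Q$, those of $\sigma_0\mathcal Q$, and the ones joining the two cubes. We will fix a small $\tau=\tau(n)>0$ and a large $D=D(n,q)$. Put $\eta=DL/R$ and $J=[\tau/\eta]$.

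For $1\le j\le n$ and $\alpha=(\alpha_1,\dots,\alpha_{j-1})\in\{1,\dots,J\}^{j-1}$ we define inductively an arc of level $j$ of the form
$$\gamma_\alpha=\{(t_1,\dots,t_{j-1},t,1,\dots,1):\ |t|\le1\}.$$
For $j=1$ this is an edge. Given $\gamma_\alpha$ and $\alpha_j\in\{1,\dots,J\}$, choose a bead
$$b_{(\alpha,\alpha_j)}=(t_1,\dots,t_j,1,\dots,1)\in\gamma_\alpha\qquad\text{with}\quad|t_j-\alpha_j\eta|\le\eta/100 .$$
This is possible for large $D$, since consecutive beads differ by $O(L/R)$ in $t$. If $j<n$, let $\gamma_{(\alpha,\alpha_j)}$ join this bead to its image under $\sigma_{j+1}$.

For $\alpha\in\{1,\dots,J\}^n$ with $\alpha_1$ odd and $\alpha_1<J$, join $b_\alpha$ to $b_{\alpha+(1,0,\dots,0)}$ by an arc of level $n+1$, which we call a \emph{rung}. Take all these arcs, all the edges, and their images under $G$. The rungs form $[J/2]J^{n-1}\ge c_0(R/L)^n$ orbits. We check that the family is a frame.

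\emph{Lengths.} The ends of each $\gamma_\alpha$ have non-negative inner product in $\re^{n+1}$. So its length is at most $\pi R/2$, and it is comparable to $R$. The length of a rung is comparable to $DL$, hence at least $3L/\delta$ for large $D$.

\emph{Condition b).} The ends of each arc are interior beads of the previous level by construction. For $j<n$, an arc of level $j+1$ meets an arc of level $j$ along two coordinate directions, at a point with $|y_j|\le2\tau$. By \eqref{gnomonic} the cosine of the angle has modulus at most $2\tau$. A rung has a direction $(1,\beta_2,\dots,\beta_n)$ with $|\beta_i|\le1/49$. It meets arcs in the direction of $y_n$, and $n\ge2$. This happens where all $|y_i|\le2\tau$, and there \eqref{gnomonic} is nearly Euclidean. So b) holds for small $\tau$.

\emph{Condition c).} The two cubes are at distance comparable to $R$, and so are any two disjoint edges. The edges joining the cubes lie in $\{|x_1|\ge|x_0|\}$. The arcs of level at least $2$ lie in $\{|x_1|\le|x_0|/2,\ |x_0|\ge R/\sqrt{n+1}\}$. These two sets are also at distance comparable to $R$. So it is enough to consider two arcs in $\mathcal Q$.

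Replace each $t_i$ by $\alpha_i\eta$. Every arc in $\mathcal Q$ is then replaced by a \emph{model} segment, and it lies within $\eta/100$ of its model in the maximum norm. The models are parallel to the axes, and the coordinates of their ends lie in $\{\pm\eta,\dots,\pm J\eta,\pm1\}$. So two disjoint models are at distance at least $\eta$ in the maximum norm. The corresponding arcs are then at distance at least $DL/C\ge2L$, for large $D$.

It remains to see which models meet. Distinct models of the same level $j\ge2$ are disjoint. An edge which is not parallel to the $y_1$-axis has $|y_1|=1$, so it meets no model of higher level. On the other models of level $j$ we have $|y_i|=1$ for $i>j$, while on models of level $j'$ we have $|y_i|\le\tau$ for $i<j'$. So models of levels $j$ and $j'\ge j+2$ are disjoint. Finally, a model of level $j+1$ meets models of level $j$ only at its two ends, and these are the models of the two arcs to which it was attached. This proves c).
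\end{proof}

\section{Proof of Theorem \ref{A}}

Put $v=u-1$ and $K=(1-\Delta)^{-1}$. For $(v,\lambda)\in X\times\re$ consider the equation
\begin{equation}\label{op}
v=\big(1+(q-1)\lambda\big)Kv+\lambda K\big((1+v)_+^q-1-qv\big).
\end{equation}
It is equivalent to $-\Delta u+\lambda u=\lambda u_+^q$. The last term of \eqref{op} is completely continuous, and it is $o(\|v\|)$ locally uniformly in $\lambda$. By Section 2, the linear part has a kernel exactly when $\lambda$ is one of the $\lambda_r$, $r\ge0$. The corresponding eigenvalue of $K$ is algebraically simple, since $K$ is symmetric in $L^2$. Normalize the eigenfunction $e_r$ by $\|e_r\|=1$ and $e_r(0)>0$.

Let $\mathcal C$ be the component of $(0,\lambda_r)$ in the closure of the set of solutions with $v\ne0$. We use E. N. Dancer's form \cite[Theorem 2]{Dancer} of P. Rabinowitz's theorem \cite{Rabinowitz}. The solutions in $\mathcal C$ near $(0,\lambda_r)$ with $v\neq0$ have $v/\|v\|$ close to $e_r$ or to $-e_r$. Remove from $\mathcal C$ those of sign $\mp$ in a small ball, and take the component of $(0,\lambda_r)$ in what remains. Let $\mathcal C^\pm$ be the closure of the union of these components as the ball shrinks. The theorem says that either $\mathcal C^+$ and $\mathcal C^-$ are both unbounded, or they have a common point other than $(0,\lambda_r)$.

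A solution $v\ne0$ of \eqref{op} satisfies a linear equation $\Delta v+av=0$ with $a\in X$. By Section 2 its zeros are simple and lie in $(0,t_*)$. Uniform convergence of solutions implies $C^1$ convergence. Hence the number of zeros and the sign of $v(0)$ are locally constant on the set of solutions with $v\ne0$. If such solutions converge to $(0,\lambda)$, then $\lambda=\lambda_{r'}$ for some $r'$ and $v/\|v\|$ subconverges in $C^1$ to $\pm e_{r'}$. So they eventually have $r'$ zeros.

It follows that every point of $\mathcal C\setminus\{(0,\lambda_r)\}$ has $v\neq0$ with exactly $r$ zeros, and that $\pm v(0)>0$ on $\mathcal C^\pm\setminus\{(0,\lambda_r)\}$. So both $\mathcal C^+$ and $\mathcal C^-$ are unbounded.

Let $r\ge1$. For $\lambda=0$ all solutions are constant, so $\mathcal C\subset\{\lambda>0\}$. By the maximum principle, $u=1+v$ is then a positive solution of \eqref{eq} for every point of $\mathcal C$. On $\mathcal C^{\epsilon_1}\setminus\{(0,\lambda_r)\}$ the sign of $u-1$ is $\epsilon_1$ on $M_1$ and $(-1)^r\epsilon_1=\epsilon_2$ on $M_2$. By the hypothesis on $q$ and Lemma \ref{apriori}, $\mathcal C^{\epsilon_1}\cap\{\lambda\le\Lambda\}$ is bounded for each $\Lambda$. Since $\mathcal C^{\epsilon_1}$ is connected and unbounded, it contains a solution for every $\lambda>\lambda_r$. This proves the last statement of the theorem.

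In case a) both choices of signs are allowed for each $r\le i$. In case b), say $q<q_1$, we take $\epsilon_2=-1$ for each $r\le i$. In case c) we take $\epsilon_1=\epsilon_2=-1$ for each even $r\le i$. \qed

\section{Proofs of Theorem \ref{B} and Corollary \ref{C}}

\begin{proof}[Proof of Theorem \ref{B}]
We work on $\Sigma$ with $R\ge1$. Positive solutions of \eqref{scaled} are bounded independently of $R$. Otherwise, rescaling around maximum points would give a positive solution of $-\Delta v=v^q$ on $\re^n$. By interior estimates they also satisfy $|\nabla u|\le C_1$, with $C_1=C_1(n,q)\geq1$.

Choose a set of at most $CR^n$ points which is $(32C_1)^{-1}$-dense in $\Sigma$. For each solution record the integer parts of $16u$ at these points. Two solutions with the same record differ by at most $1/8$, and there are at most $\exp(CR^n)$ records. This is the upper bound.

For the lower bound, first consider a sequence as in \eqref{seq} and the frame of Proposition \ref{many}. Let $N\ge c_0(R/L)^n$ be the number of its orbits of rungs. Deleting any collection of these orbits leaves a frame. So Proposition \ref{solve} gives a family $\mathcal U$ of $2^N$ solutions.

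Given two of these frames, some rung belongs to only one of them. An interior bead of that rung is at distance at least $L$ from all beads of the other frame. At this bead the two solutions differ by $w(0)-o(1)$. So distinct members of $\mathcal U$ satisfy $\|u-v\|>1$.

There is a set $\{A_i\}\subset O(n+1)$ with at most $CR^{n(n+1)/2}$ elements, such that for each $A\in O(n+1)$ some $i$ satisfies $d(Ax,A_ix)\le(4C_1)^{-1}$ for all $x\in\Sigma$. Fix $u\in\mathcal U$. If $\|v-u\circ A\|<1/4$ for some $A$, then $\|v-u\circ A_i\|<1/2$ for some $i$. For each $i$ this holds for at most one $v\in\mathcal U$. Choosing members of $\mathcal U$ one at a time, and discarding each time those within $1/4$ of a rotation of the chosen one, we get $\mathcal N(R^2)\ge2^N/(CR^{n(n+1)/2})$. Hence, for all late terms of any sequence satisfying \eqref{seq},
\begin{equation}\label{final}
\log\mathcal N(R^2)\ge\tfrac12c_0(R/L)^n .
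\end{equation}

We claim that there is an integer $a\ge1$ such that \eqref{final} holds with $L=a\log R$ for all large $R$. If not, for each $a$ choose $R_a\ge e^a$ for which it fails. The pairs $(R_a,a\log R_a)$ satisfy \eqref{seq}, which is a contradiction. Since $R=\sqrt\lambda$, the claim is the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $g=g_0^n+Tg_0^k$, and take $q$ and $\lambda$ as in the Introduction. Then $q$ is subcritical and $\lambda$ is comparable to $1/T$ for small $T$. Each solution $u$ of \eqref{eq} gives a metric $g_u=u^{q-1}g$ with scalar curvature $s_g>0$. By Theorem \ref{B}, it is enough to show that $u$ and $v$ are congruent whenever $g_u$ and $g_v$ are homothetic.

The two metrics have the same non-zero scalar curvature, so a homothety between them is an isometry, $\Phi^*g_v=g_u$. In particular $\Phi^*g=e^{2\omega}g$ for some function $\omega$. A product of round spheres of dimensions at least $2$ is homogeneous and not locally conformally flat. So its Weyl tensor has constant norm $W_0>0$. The norm of the Weyl tensor of $\Phi^*g$ equals both $W_0$ and $e^{-2\omega}W_0$. Thus $\omega=0$, $\Phi$ is an isometry of $g$, and $u=v\circ\Phi$.

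For small $T$ the Ricci eigenvalues $n-1$ and $(k-1)/T$ are different. So $\Phi$ preserves the two factors, and $u=v\circ A$ for some $A\in O(n+1)$.
\end{proof}

\end{document}
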